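\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of Gaussian rigidity]
{A short proof of Gaussian rigidity for infinite exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zheng and Zhou (2026) confirmed Newman's conjecture that an infinite
exchangeable sequence containing a jointly Gaussian pair is a Gaussian
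process. Their proof invokes the theorems of de Finetti, Hardy and Cram\'er.
We give a short proof that invokes none of them, by computing the joint
characteristic functions from a one-step recursion. The main tools are the
Cauchy--Schwarz inequality and Liouville's theorem. The same argument covers
vector-valued sequences.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry can make the law of a process depend on very few of its marginals.
This note concerns an example in which two coordinates determine all the
finite-dimensional distributions. The symmetry is exchangeability: a sequence
$(X_j)_{j\ge1}$ is \emph{exchangeable} if $(X_{j_1},\dots,X_{j_n})$ is
distributed as $(X_1,\dots,X_n)$ whenever $j_1,\dots,j_n$ are distinct.

Newman~\cite{Newman} conjectured that such a sequence is Gaussian as soon as
$(X_1,X_2)$ is. He obtained this conclusion from four Gaussian coordinates,
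and from two when the directing measure is infinitely divisible. The
conjecture was then proved by Zheng and Zhou~\cite{ZhengZhou}. Later work of
Newman~\cite{Newman2} gives general criteria for three or four coordinates to
determine an exchangeable law, and refers to~\cite{ZhengZhou} for the
two-point Gaussian theorem.

The argument of~\cite{ZhengZhou}, the only earlier proof we know, rests on
three classical theorems. De Finetti's theorem provides a random directing
measure $\eta$. Hardy's uncertainty principle~\cite{Hardy}, applied on each
event of $\sigma(\eta)$, shows that the symmetrization of $\eta$ is almost
surely Gaussian. Cram\'er's decomposition theorem~\cite{Cramer} then shows
that $\eta$ is Gaussian, after which the law of its mean is identified.

\subsection{Main results}

Our purpose is to give a direct and self-contained proof of their theorem.

\begin{theorem}[Zheng and Zhou]\label{thm:main}
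Every infinite exchangeable sequence $(X_j)_{j\ge1}$ of real random variables
for which the vector $(X_1,X_2)$ is Gaussian is a Gaussian process.
\end{theorem}

Degenerate Gaussian laws are allowed throughout. The version for random
vectors, also due to Zheng and Zhou, is Theorem~\ref{thm:vector}.

\begin{remark*}
The theorems of de Finetti and Cram\'er are not needed, and no random measure
appears. Of Hardy's theorem we need only the case of even functions, which we
prove in full in Lemma~\ref{lem:constant} from one Gaussian integral and
Liouville's theorem.
\end{remark*}

\subsection{Proof outline}

Let $\phi_n$ be the characteristic function of $(X_1,\dots,X_n)$, and let $2v$
be the variance of $X_1-X_2$. We vary the first two arguments of $\phi_n$
while keeping their sum fixed, and consider
\[
  F(t)=e^{vt^2}\phi_n(s+t,s-t,t_3,\dots,t_n).
\]
This function is even by exchangeability and bounded by the Cauchy--Schwarz
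inequality. Because $X_1-X_2$ is Gaussian, these two properties force it to
be constant. At $t=s$ the second argument vanishes, so the equality
$F(t)=F(s)$ expresses $\phi_n$ in terms of $\phi_{n-1}$. Induction finishes
the proof.

The idea of applying Hardy-type rigidity to $X_1-X_2$ comes
from~\cite{ZhengZhou}, where the law of this difference is weighted by events
of $\sigma(\eta)$. The new point is to let the weight depend on $X_1+X_2$ as
well as on the other coordinates. This is what makes Cram\'er's theorem
unnecessary. The resulting recursion is an averaged counterpart of the
multiplicative identity that Newman~\cite[Section~2]{Newman} derived from four
Gaussian coordinates.

\subsection{Organization}

Section~\ref{sec:prelim} contains two lemmas, one analytic and one
probabilistic. We combine them in Section~\ref{sec:proof} to obtain
Theorem~\ref{thm:main}, and treat random vectors in Section~\ref{sec:vector}.

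\section{Preliminaries}\label{sec:prelim}

\subsection{A consequence of Liouville's theorem}

We use Liouville's theorem in the form given by Cauchy's estimates: an entire
function that is $o(|w|)$ as $|w|\to\infty$ is constant.

\begin{lemma}\label{lem:constant}
Let $Z\sim\Normal(0,2v)$ with $v\ge0$, and let $W$ be a bounded complex random
variable on the same probability space. If
\[
  F(t):=e^{vt^2}\,\E\bigl[We^{itZ}\bigr],\qquad t\in\R,
\]
is even and bounded, then it is constant.
\end{lemma}

\begin{proof}
The case $v=0$ is trivial, so by scaling we may take $Z\sim\Normal(0,1)$.
For a bounded Borel function $f:\R\to\C$, put
\[
  P_f(w):=\frac1{\sqrt{2\pi w}}\int_\R f(x)e^{-x^2/(2w)}\dd x,
  \qquad \Re w>0,
\]
with the principal square root. This function is holomorphic, and since
$\Re(1/w)=\Re w/|w|^2$,
\begin{equation}\label{eq:growth}
  |P_f(w)|\le\|f\|_\infty\sqrt{|w|/\Re w}.
\end{equation}
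Write $\E[W\mid Z]=h(Z)$ with $h$ bounded and Borel. For real $w\in(0,1)$,
Fubini's theorem gives
\begin{align*}
  P_F(w)
  &=\E\biggl[\frac{h(Z)}{\sqrt{2\pi w}}
      \int_\R e^{itZ-(1-w)t^2/(2w)}\dd t\biggr]\\
  &=\frac1{\sqrt{1-w}}\,\E\Bigl[h(Z)e^{-wZ^2/(2(1-w))}\Bigr]
   =P_h(1-w).
\end{align*}
By the identity theorem, $P_F(w)=P_h(1-w)$ on the strip $0<\Re w<1$. The left
side is holomorphic for $\Re w>0$ and the right side for $\Re w<1$, so together
they define an entire function. Apply \eqref{eq:growth} to the left side when
$\Re w\ge1/2$ and to the right side when $\Re w\le1/2$. This shows that the
entire function is $O(|w|^{1/2})$ at infinity, so it equals a constant $\kappa$.

Now take $w=1/(2\lambda)$ with $\lambda>0$. As $F$ is even, the equality
$P_F(w)=\kappa$ reads
\[
  0=\int_\R\bigl(F(t)-\kappa\bigr)e^{-\lambda t^2}\dd t
   =\int_0^\infty\frac{F(\sqrt u)-\kappa}{\sqrt u}\,e^{-\lambda u}\dd u.
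\]
Uniqueness of Laplace transforms and continuity of $F$ give $F\equiv\kappa$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:constant} is the even case of Hardy's theorem, for the function
$h(x)e^{-x^2/2}$. The proof adapts the second, less familiar, of the two
proofs in~\cite{Hardy}. Fern\'andez-Bertolin and
Malinnikova~\cite[Sections~2.3 and~3.1]{FBM} describe that proof and give a
related one using the heat kernel at complex times. In those arguments the
critical case leads to an isolated singular point. Our variable $w$ places
that point at infinity, where \eqref{eq:growth} disposes of it.
\end{remark}

\subsection{A Cauchy--Schwarz bound}

For a real exchangeable sequence $(X_j)_{j\ge1}$, write
\[
  \phi_n(t_1,\dots,t_n):=\E e^{i(t_1X_1+\dots+t_nX_n)},
  \qquad
  \psi(t):=\E e^{it(X_1-X_2)}.
\]
The next lemma is the only place where the sequence has to be infinite. It
uses the standard device of averaging over unused coordinates.

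\begin{lemma}\label{lem:cs}
For all $n\ge2$ and $t_1,\dots,t_n\in\R$,
\[
  |\phi_n(t_1,\dots,t_n)|^2\le\psi(t_1)\psi(t_2).
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $I_1,I_2\subset\{n+1,n+2,\dots\}$ with $N$ elements each,
and put
\[
  A_k:=\frac1N\sum_{j\in I_k}e^{it_kX_j},\qquad k=1,2.
\]
Expanding the sums and using exchangeability, we find
\[
  \phi_n(t_1,\dots,t_n)=\E\Bigl[A_1A_2\prod_{j=3}^n e^{it_jX_j}\Bigr],
  \qquad
  \E|A_k|^2=\frac1N+\frac{N-1}N\,\psi(t_k).
\]
The Cauchy--Schwarz inequality gives
$|\phi_n(t_1,\dots,t_n)|^2\le\E|A_1|^2\,\E|A_2|^2$. Let $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By hypothesis $X_1$ and $X_1-X_2$ are Gaussian, and the latter is centered by
exchangeability. Write $X_1\sim\Normal(m,\sigma^2)$ and
$X_1-X_2\sim\Normal(0,2v)$, so that $\psi(t)=e^{-vt^2}$.

\subsection{Reduction to a recursion}\label{sec:reduction}

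It is enough to show that, for all $n\ge2$ and $t_1,\dots,t_n\in\R$,
\begin{equation}\label{eq:recursion}
  \phi_n(t_1,\dots,t_n)=e^{vt_1t_2}\,\phi_{n-1}(t_1+t_2,t_3,\dots,t_n).
\end{equation}
Indeed, induction on $n$ then gives
\[
  \phi_n(t_1,\dots,t_n)
  =\exp\Bigl\{v\sum_{j<k}t_jt_k\Bigr\}\,\phi_1(t_1+\dots+t_n).
\]
Since $\phi_1(t)=e^{imt-\sigma^2t^2/2}$, the right side has the form
$\exp\{im\sum_jt_j-Q(t_1,\dots,t_n)\}$ for a real quadratic form $Q$, and
$Q\ge0$ because $|\phi_n|\le1$. Hence $(X_1,\dots,X_n)$ is Gaussian for
every $n$.

\subsection{Proof of (\ref{eq:recursion})}

Fix $s,t_3,\dots,t_n\in\R$ and let
\[
  F(t):=e^{vt^2}\phi_n(s+t,s-t,t_3,\dots,t_n).
\]
This is the function of Lemma~\ref{lem:constant} for
\[
  Z=X_1-X_2,\qquad W=e^{is(X_1+X_2)}\prod_{j=3}^n e^{it_jX_j}.
\]
Interchanging $X_1$ and $X_2$ shows that $F$ is even, and Lemma~\ref{lem:cs}
shows that
\[
  |F(t)|\le e^{vt^2}e^{-v(s+t)^2/2}e^{-v(s-t)^2/2}=e^{-vs^2}.
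\]
So $F$ is constant by Lemma~\ref{lem:constant}. In particular $F(t)=F(s)$,
that is,
\[
  \phi_n(s+t,s-t,t_3,\dots,t_n)=e^{v(s+t)(s-t)}\phi_n(2s,0,t_3,\dots,t_n).
\]
By exchangeability, the last factor equals $\phi_{n-1}(2s,t_3,\dots,t_n)$.
Taking $s=(t_1+t_2)/2$ and $t=(t_1-t_2)/2$ gives \eqref{eq:recursion}, and
Theorem~\ref{thm:main} follows. \qed

\begin{remark}
The proof of \eqref{eq:recursion} uses only exchangeability and the
Gaussianity of $X_1-X_2$. For an i.i.d.\ sequence, the case $n=2$ says that
the continuous function $e^{vt^2/2}\phi_1(t)$ takes sums to products, so $X_1$
is Gaussian. Thus the instance of Cram\'er's theorem used in~\cite{ZhengZhou}
is a by-product of the argument.
\end{remark}

\section{Vector-valued extension}\label{sec:vector}

The recursion holds in every dimension, and the one-dimensional
Lemma~\ref{lem:constant} is still enough to prove it.

\begin{theorem}[Zheng and Zhou]\label{thm:vector}
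Theorem~\ref{thm:main} remains true for sequences with values in $\R^d$, the
hypothesis being that $(X_1,X_2)$ has a Gaussian law on $\R^{2d}$.
\end{theorem}

\begin{proof}
Define $\phi_n$ and $\psi$ as before, with arguments in $\R^d$ and with
$t^\T X$ in place of $tX$. The proof of Lemma~\ref{lem:cs} is unchanged.
Write $X_1-X_2\sim\Normal(0,2V)$, so that $\psi(u)=e^{-u^\T Vu}$. For fixed
$s,u,t_3,\dots,t_n\in\R^d$, the function
\[
  F(r):=e^{r^2u^\T Vu}\,\phi_n(s+ru,s-ru,t_3,\dots,t_n),\qquad r\in\R,
\]
is even and satisfies $|F|\le e^{-s^\T Vs}$. Lemma~\ref{lem:constant}, with
$Z=u^\T(X_1-X_2)$ and $v=u^\T Vu$, gives $F(1)=F(0)$. Therefore
\[
  e^{u^\T Vu}\,\phi_n(s+u,s-u,t_3,\dots,t_n)
\]
does not depend on $u$. Take $s=(t_1+t_2)/2$, and compare $u=(t_1-t_2)/2$ with
$u=s$. This yields \eqref{eq:recursion} with $t_1^\T Vt_2$ in place of
$vt_1t_2$, and by induction
\[
  \phi_n(t_1,\dots,t_n)
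  =\exp\Bigl\{\sum_{j<k}t_j^\T Vt_k\Bigr\}\,\phi_1(t_1+\dots+t_n).
\]
As in Section~\ref{sec:reduction}, this is a Gaussian characteristic function
because $\phi_1$ is one.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cramer}
H.~Cram\'er,
\"Uber eine Eigenschaft der normalen Verteilungsfunktion,
\emph{Math. Z.} \textbf{41} (1936), 405--414.

\bibitem{FBM}
A.~Fern\'andez-Bertolin and E.~Malinnikova,
Dynamical versions of Hardy's uncertainty principle: a survey,
\emph{Bull. Amer. Math. Soc.} \textbf{58} (2021), 357--375.
arXiv:2210.03369.

\bibitem{Hardy}
G.~H. Hardy,
A theorem concerning Fourier transforms,
\emph{J. London Math. Soc.} \textbf{8} (1933), 227--231.

\bibitem{Newman}
M.~Newman,
Rigidity of infinite exchangeable sequences with Gaussian marginals,
preprint (2026). arXiv:2606.18654.

\bibitem{Newman2}
M.~Newman,
On rigidity of infinite exchangeable sequences,
preprint (2026). arXiv:2610.18992.

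\bibitem{ZhengZhou}
Y.~Zheng and Q.~Zhou,
Gaussian rigidity for infinite exchangeable sequences,
preprint (2026). arXiv:2606.25976.

\end{thebibliography}

\end{document}
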